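\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\title{\textbf{On $D$-modules on a singularity and ordinary Morita theory}}
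\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that the derived category of quasi-coherent $D$-modules on an affine variety $X$ is the derived category of a DG algebra with zeroth cohomology $\Diff(X)$. Without its differential, this algebra is essentially a matrix algebra over the differential operators on an ambient smooth variety. Its DG modules are therefore described by ordinary Morita theory, and it only remains to compare two classes of weak equivalences. The proof uses only finite resolutions of ordinary modules. It covers the bounded and unbounded categories and gives a finite formula for the inverse functor.
\end{abstract}

\section{Introduction}

Let $X$ be a complex affine variety. When $X$ is smooth, a $D$-module on $X$ is a module over Grothendieck's ring $\Diff(X)$. When it is singular, one follows Kashiwara: embed $X$ as a closed subvariety of a smooth affine variety $V$, put $\cD=\Diff(V)$, and take the abelian category $\cA$ of right $\cD$-modules supported on $X$. For cuspidal singularities this is still the category of $\Diff(X)$-modules \cite{BN}, but in general it is not.

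Yang \cite{Ya} showed that a description by modules survives at the derived level. Let $I$ be the ideal of $X$, let $D_X=\cD/I\cD$, and put $\Diff(X)^{dg}=\REnd(D_X)$. There are two candidates for the derived category of $D$-modules on $X$. One is $\sD(\cA)$. The other is the full subcategory $\sD_{\cA}(\cD)\subset\sD(\cD)$ of complexes with cohomology in $\cA$. We prove \cite[Theorem 1.1]{Ya} for both, in the following form.

\begin{theorem}\label{main}
Let $X$ be an affine variety and $A=\Diff(X)^{dg}$.
\begin{enumerate}
\item The functors
\[
\sD(\cA)\longrightarrow\sD_{\cA}(\cD)\xrightarrow{\ \RHom(D_X,-)\ }\sD(A)
\]
are triangulated equivalences. They restrict to equivalences between the subcategories of objects with bounded cohomology, and likewise for cohomology bounded above or below.
\item We have $H^0(A)\cong\Diff(X)$, and $H^i(A)=0$ unless $0\le i\le\dim X$.
\end{enumerate}
\end{theorem}

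The proof in \cite{Ya} shows that $D_X$ is a compact generator and then applies two general results. The first is Keller's derived Morita theorem \cite{Ke}. The second is the comparison of the two derived categories by Gaitsgory and Rozenblyum \cite[Proposition 4.7.3]{GR}. Keller's theorem may be replaced by that of Dwyer and Greenlees \cite[Theorem 2.1]{DG}, whose approach is the closest to ours. On either route the inverse functor is a derived tensor product over $A$, so one needs resolutions of arbitrary DG modules, and the comparison is a separate step. An intrinsic treatment using $\infty$-categories is given by Jiang \cite{Ji}. Recently Jeffries, Mallory, Miller, Pollitz and Quinlan-Gallego \cite{JMMPQ} have constructed other DG models of $A$ and stated a derived Kashiwara equivalence for them; we have not had access to their proof.

We start from the observation that nothing has to be derived over $A$. Choose a finite projective resolution $E$ of $D_X$ with finitely generated terms and $E^0=\cD$. If its differential is forgotten, $E$ is a finitely generated projective generator for \emph{all} $\cD$-modules. Hence DG modules over $A=\End_{\cD}(E)$ are equivalent to complexes of $\cD$-modules, before any map is inverted. The variety $X$ enters only through the class $W$ of maps of complexes that correspond to quasi-isomorphisms of DG modules. Two facts about $W$ finish the proof: every complex is naturally $W$-equivalent to one supported on $X$, and between such complexes $W$ consists of the usual quasi-isomorphisms.

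Thus we use no theorem on compact generators, and no semi-free, K-projective or K-injective resolution of a general complex. The comparison of $\sD(\cA)$ with $\sD_{\cA}(\cD)$ comes out of the same argument. The only inputs from commutative algebra to part (1) are the finite global dimension of $\mathcal{O}(V)$ and the Artin--Rees lemma. We also obtain two points that are used in \cite{Ya} but not proved there: $D_X$ detects unbounded complexes, and the inverse functor preserves boundedness. Our three lemmas are each of a familiar kind, and are credited where they appear. The contribution is the way they combine.

In Section \ref{proof} we prove Theorem \ref{main}. In Section \ref{inverse}, which the proof does not need, we write out the inverse functor and illustrate it for a hypersurface. We do not revisit the results of \cite{Ya} on particular classes of singularities.

\begin{convention}
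Varieties are reduced and of finite type over $\C$. Modules and DG modules are right modules, with no finiteness condition. Complexes are graded cohomologically and may be unbounded. Between complexes, $\Hom$, $\End$ and $\otimes$ denote the underived total complexes. A derived category is the localisation of the homotopy category at the quasi-isomorphisms.
\end{convention}

\section{DG modules as complexes on the ambient variety}\label{proof}

The first part of this section proves the equivalences, and the second computes the cohomology of $A$.

\subsection{The equivalence}

Put $R=\mathcal{O}(V)$ and $n=\max(\dim V,1)$. The ring $R$ is Noetherian of global dimension at most $n$. The ring $\cD$ is projective as a left $R$-module, because the graded pieces of its order filtration are.

For an $R$-module $M$, let $\Gamma M$ be the submodule of elements killed by a power of $I$. If $M$ is a $\cD$-module then so is $\Gamma M$, since an operator $\theta$ of order at most $m$ satisfies $\theta I^{k+m}\subset I^k\cD$. By definition, $M\in\cA$ if and only if $\Gamma M=M$.

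Choose a resolution $P\to R/I$ by finitely generated projective $R$-modules in degrees $[-n,0]$, beginning with the quotient map $P^0=R\to R/I$. Then $E=P\otimes_R\cD$ is a projective resolution of $D_X$. The algebra $\REnd(D_X)$ and the functor $\RHom(D_X,-)$ of Theorem \ref{main} are therefore
\[
A=\End_{\cD}(E),\qquad FM=\Hom_{\cD}(E,M)=\Hom_R(P,M),
\]
where $A$ acts on $FM$ by precomposition.

If $Q$ is a complex of projective $R$-modules in degrees $[-n,0]$ and $M$ is any complex of $R$-modules, then
\begin{equation}\label{amp}
H^j(M)=0\ \text{ for } i-n\le j\le i\quad\Longrightarrow\quad H^i\Hom_R(Q,M)=0.
\end{equation}
Indeed, $\Hom_R(Q,M)$ has a finite filtration whose quotients have $i$th cohomology $\Hom_R(Q^{-p},H^{i-p}M)$, for $0\le p\le n$.

Let $W$ be the class of maps $w$ of complexes of $\cD$-modules such that $Fw$ is a quasi-isomorphism (compare \cite{DG}). It has the two-out-of-three property. By \eqref{amp} applied to cones, it contains all quasi-isomorphisms.

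The first lemma is classical Morita theory with a differential carried along. For a related use of Morita theory in Koszul duality, see \cite{CLM}.

\begin{lemma}\label{morita}
The functor $F$ is an equivalence from the DG category of all complexes of $\cD$-modules to the DG category of all DG $A$-modules. Its inverse is the underived functor $GN=N\otimes_AE$.
\end{lemma}

\begin{proof}
The unit $N\to FGN$ and the counit $GFM\to M$ of the tensor--Hom adjunction are chain maps. We need only show that they are bijective, and for this we may ignore differentials.

The module $E=\bigoplus_pE^p$ is finitely generated and projective, so $\Hom_{\cD}(E,-)=-\otimes_{\cD}E^*$ with $E^*=\Hom_{\cD}(E,\cD)$. In particular $A=E\otimes_{\cD}E^*$, and the unit is the isomorphism
\[
N=N\otimes_AA=N\otimes_AE\otimes_{\cD}E^*=FGN.
\]

The counit is $\phi\otimes x\mapsto\phi(x)$. Let $u\in E$ be the element $1$ of $E^0=\cD$, and let $\pi\colon E\to\cD$ be the projection onto $E^0$. For an element $m$ of a $\cD$-module, write $m\pi$ for the map $z\mapsto m\,\pi(z)$. Then $m\mapsto m\pi\otimes u$ is inverse to the counit, because $(m\pi)(u)=m$ and
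\[
\phi(x)\pi\otimes u=\bigl(\phi\circ(x\pi)\bigr)\otimes u=\phi\otimes(x\pi)(u)=\phi\otimes x.\qedhere
\]
\end{proof}

Next we move an arbitrary complex onto $X$. This is the usual construction of local cohomology, made finite and functorial. See \cite[Section 1]{Po} for the corresponding comparison of derived categories over a commutative ring.

\begin{lemma}\label{replace}
There is a functor $J$ on complexes of $\cD$-modules, preserving homotopies, with a natural quasi-isomorphism $M\to JM$, such that the inclusion $\Gamma JM\to JM$ lies in $W$.
\end{lemma}

\begin{proof}
A $\cD$-module $M$ embeds naturally in the coinduced module $cM=\Hom_{\C}(\cD,M)$ by $m\mapsto(\theta\mapsto m\theta)$. This module is injective over $R$, since $\Hom_R(-,cM)=\Hom_{\C}(-\otimes_R\cD,M)$ is exact. Setting $Z^0=M$ and $Z^{p+1}=cZ^p/Z^p$, we get an exact sequence
\[
0\to M\to cZ^0\to\dots\to cZ^{n-1}\to Z^n\to0
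\]
of additive functors of $M$. The last term is also injective over $R$, because $\Ext^1_R(-,Z^n)=\Ext_R^{n+1}(-,M)=0$.

For a complex $M$, resolve each term in this way and let $JM$ be the total complex. Additivity shows that $J$ preserves homotopies. The resolutions all have length at most $n$, so $M\to JM$ is a quasi-isomorphism and each term $Y$ of $JM$ is injective over $R$.

The module $\Gamma Y$ is then injective over $R$ as well \cite[Lemma III.3.2]{Ha}. To recall why, let $\fb$ be an ideal. A map $\fb\to\Gamma Y$ kills some $I^k\fb$, hence some $\fb\cap I^l$ by Artin--Rees. It therefore extends to a map $R/I^l\to Y$, whose image lies in $\Gamma Y$, and Baer's criterion applies.

It follows that $\Hom_R(P,\Gamma Y)\to\Hom_R(P,Y)$ is a quasi-isomorphism: both sides have cohomology only in degree zero, where it is
\[
\Hom_R(R/I,\Gamma Y)=\Hom_R(R/I,Y).
\]
Since $P$ is bounded, we may pass to total complexes, and $F\Gamma JM\to FJM$ is a quasi-isomorphism.
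\end{proof}

The last lemma says that $F$ loses nothing on $X$. Detection statements of this kind are well known in commutative algebra, as is the Noetherian induction that proves it; see \cite{Ne}, \cite[Section 6]{DG} and \cite{FI}.

\begin{lemma}\label{detect}
Let $M$ be a complex of $\cD$-modules with cohomology in $\cA$. If $H^i(M)\ne0$, then $H^j(FM)\ne0$ for some $j$ with $i-n\le j\le i$.
\end{lemma}

\begin{proof}
As $\Ext^i_R(R,M)=H^i(M)\neq0$, there is an ideal $\fa$ maximal among those for which
\[
T=\Ext^i_R(R/\fa,M)\ne0.
\]
Here $T=H^i\Hom_R(Q,M)$, where $Q$ is a resolution of $R/\fa$ by finitely generated projectives in degrees $[-n,0]$.

We claim that $I\subset\fa$. Otherwise take $f\in I\setminus\fa$ and consider
\[
0\to R/(\fa:f)\xrightarrow{\ f\ }R/\fa\to R/(\fa+Rf)\to0.
\]
By maximality, $\Ext^i_R(-,M)$ vanishes on the last term, so $T$ injects into $\Ext^i_R(R/(\fa:f),M)$. By maximality again $(\fa:f)=\fa$, and this injection is multiplication by $f$ on $T$. Hence $T_f\neq0$. But $M_f$ is acyclic, so $T_f=H^i\Hom_R(Q,M_f)=0$. This proves the claim.

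The differential $P^{-1}\to P^0=R$ has image $I$, so it vanishes modulo $\fa$. Thus $R/\fa$ is a direct summand of the complex $R/\fa\otimes_RP$, which has the bounded projective resolution $Q\otimes_RP$. So $T$ is a non-zero direct summand of
\[
H^i\Hom_R(Q\otimes_RP,M)=H^i\Hom_R(Q,FM).
\]
Now apply \eqref{amp} to the complex $FM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\sK$ be the homotopy category of complexes of $\cD$-modules. By Lemma \ref{morita} and the definition of $W$, the functor $F$ induces an equivalence
\[
\sK[W^{-1}]\cong\sD(A).
\]

Let $\sK'\subset\sK$ be the full subcategory of complexes with either (a) all terms in $\cA$, or (b) all cohomology in $\cA$. Lemma \ref{replace} gives natural maps
\[
M\longrightarrow JM\longleftarrow\Gamma JM
\]
in $W$. By two-out-of-three, $J$ and $\Gamma J\colon\sK\to\sK'$ preserve $W$, and $\Gamma J$ is isomorphic to the identity on $\sK[W^{-1}]$. It is also isomorphic to the identity on $\sK'[W^{-1}]$. Indeed, in case (a) the map $M\to JM$ factors through a natural map $M\to\Gamma JM$, which is in $W$, and in case (b) the displayed maps already lie in $\sK'$. So the inclusion induces an equivalence
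\[
\sK'[W^{-1}]\cong\sK[W^{-1}].
\]

By Lemma \ref{detect} applied to cones, the maps of $\sK'$ lying in $W$ are exactly the quasi-isomorphisms. Hence $\sK'[W^{-1}]$ is $\sD(\cA)$ in case (a) and $\sD_{\cA}(\cD)$ in case (b). Thus $F$ is an equivalence from each of these categories to $\sD(A)$, and so the natural functor between them is an equivalence too. These functors are triangulated, since they commute with shifts and cones.

Finally, by \eqref{amp} and Lemma \ref{detect}, any degree in which one of $M$ and $FM$ has cohomology is within $n$ of a degree in which the other has. So the equivalences preserve and reflect each boundedness condition.
\end{proof}

\begin{remark}
One could instead define $\REnd(D_X)$ as $\End_{\cD}(Y)$, for an injective resolution $Y$ of $D_X$ in $\cA$. The standard comparison shows that this is quasi-isomorphic to $A$. Let $C$ be the cone of $E\to Y$. The DG algebra of endomorphisms of $C$ preserving $Y$ surjects onto $\End_{\cD}(Y)$ and onto $\End_{\cD}(E[1])\cong A$, with kernels $\Hom_{\cD}(E[1],C)$ and $\Hom_{\cD}(C,Y)$. The first kernel is acyclic because $C$ is. The second is acyclic because $\sD(\cA)\to\sD(\cD)$ is fully faithful.
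\end{remark}

\subsection{Cohomology of the DG algebra}

Applying $F$ to the quasi-isomorphism $E\to D_X$ gives
\[
H^i(A)=\Ext^i_{\cD}(D_X,D_X)=\Ext^i_R(R/I,D_X).
\]
This vanishes for $i<0$, and $H^0(A)=\End_{\cD}(D_X)$ as a ring. Theorem \ref{main}(2) therefore follows from the next two propositions. Both are known, and we include proofs for completeness. The first is classical; see \cite[Chapter 15]{MR}.

\begin{proposition}
There is a ring isomorphism $\End_{\cD}(D_X)\cong\Diff(X)$ preserving the order of operators.
\end{proposition}

\begin{proof}
The modules of principal parts of $R$ are finitely generated and projective. Hence $D_X=R/I\otimes_R\cD$ is the module of differential operators $R\to R/I$, with $\cD$ acting by precomposition. Its generator is the quotient map $q$.

An endomorphism of $D_X$ is given by the image $\theta$ of $q$, subject only to $\theta\cdot I=0$. This condition says that the operator $\theta$ vanishes on $I$, that is, $\theta=\bar\theta q$ for a linear map $\bar\theta\colon R/I\to R/I$. Since $[\bar\theta q,r]=[\bar\theta,r]q$ for $r\in R$, the map $\bar\theta q$ is a differential operator of order at most $m$ if and only if $\bar\theta$ is. The endomorphism is postcomposition with $\bar\theta$, so the bijection respects products.
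\end{proof}

The second is Lyubeznik's bound, and we follow his method \cite{Ly}.

\begin{proposition}
Every $M\in\cA$ has injective dimension at most $d=\dim X$ over $R$.
\end{proposition}

\begin{proof}
Let $\fp$ be a prime of $R$ with residue field $\kappa$. The multiplicity of the injective hull of $R/\fp$ in the $i$th term of a minimal injective resolution of $M$ is $\dim_\kappa\Ext^i_{R_\fp}(\kappa,M_\fp)$ \cite[Theorem 18.7]{Ma}. We must show that it is zero for $i>d$. There is a spectral sequence
\[
\Ext^a_{R_\fp}\bigl(\kappa,H^b_\fp(M)_\fp\bigr)\Longrightarrow\Ext^{a+b}_{R_\fp}(\kappa,M_\fp).
\]
Local cohomology vanishes above the dimension of the support \cite[Theorem 6.1.2]{BS}, so only $b\le d$ contributes. It is thus enough to prove that $\Ext^a_{R_\fp}(\kappa,N)=0$ for $a>0$, where $N=H^b_\fp(M)_\fp$.

Computing local cohomology with $JM$ shows that $N$ is a $\Diff(R_\fp)$-module. Let $t_1,\dots,t_h$ be a regular system of parameters of $R_\fp$. These act locally nilpotently on $N$. In characteristic zero the $dt_j$ are part of a basis of $\Omega_{R_\fp/\C}$, so there are derivations $\partial_j$ with $\partial_j(t_l)=\delta_{jl}$.

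The common kernel of $t_1,\dots,t_{j-1}$ in $N$ is stable under $t_j$ and $\partial_j$. If $mt_j^k=0$ with $k\ge1$, then
\[
\bigl(m-\tfrac1k\,m\partial_jt_j\bigr)t_j^{k-1}=0.
\]
By induction on $k$, the action of $t_j$ on that common kernel is surjective. Hence the cohomological Koszul complex of $t_1,\dots,t_h$ on $N$ is exact in positive degrees. This complex computes $\Ext^\bullet_{R_\fp}(\kappa,N)$.
\end{proof}

\section{Calculation of the inverse functor}\label{inverse}

Let $e\in A^0$ be the projection onto $E^0$, so that $eAe=\cD$. Let $\delta\in A^1$ be the differential of $E$. Evaluation at $1\in E^0$ identifies $(FM)e$ with $M$ as a graded $\cD$-module, and the differential of $FM$ is $d\phi=d_M\phi-(-1)^{|\phi|}\phi\delta$. By Lemma \ref{morita}, every DG $A$-module $N$ is isomorphic to some $FM$. Therefore
\begin{equation}\label{untwist}
GN\cong Ne,\quad\text{with differential}\quad y\longmapsto dy+(-1)^{|y|}y\delta.
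\end{equation}
This change of differential is an instance of Maurer--Cartan twisting; see for example \cite[Section 3.1]{GL}.

\begin{formula}\label{cech}
Let $I=(f_1,\dots,f_r)$. The inverse equivalence $\sD(A)\to\sD_{\cA}(\cD)$ sends $N$ to the total complex $\check CM$ of
\[
M\to\bigoplus_iM_{f_i}\to\bigoplus_{i<j}M_{f_if_j}\to\dots\to M_{f_1\cdots f_r},
\]
where $M$ is the complex \eqref{untwist}, placed in \v{C}ech degree zero.
\end{formula}

\begin{proof}
The complex $\check CM$ becomes acyclic when any $f_i$ is inverted, so its cohomology lies in $\cA$. The kernel of the projection $\check CM\to M$ has a finite filtration whose quotients are shifts of complexes $M_g$ with $g\in I$. Each $F(M_g)=\Hom_{R_g}(P_g,M_g)$ is acyclic, since $P_g$ is contractible. Hence $F\check CM\to FM\cong N$ is a natural quasi-isomorphism. By Lemma \ref{detect} the functor $N\mapsto\check CM$ then preserves quasi-isomorphisms, and by Theorem \ref{main} it induces the inverse of $F$.
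\end{proof}

\begin{example}
Let $X\subset\mathbb{A}^n$ be a hypersurface with $I=(f)$, and take $E=(\cD\xrightarrow{f\cdot}\cD)$. Listing $E^0$ first, $A$ is the algebra of $2\times2$ matrices over $\cD$. The upper right entry has degree $1$, the lower left entry has degree $-1$, and
\[
\delta=\begin{pmatrix}0&f\\0&0\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The differential of $A$ is the graded commutator with $\delta$. By Formula \ref{cech}, a DG module $N$ corresponds to the total complex of $Ne\to(Ne)_f$.

The second term cannot be dropped, because $G$ alone does not preserve quasi-isomorphisms. For instance, $N=F(\cD_f)$ is acyclic, while $GN=\cD_f$ is not.
\end{example}

\end{document}
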